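\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\newcommand{\vpi}{\varpi}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bo}{\breve{\mathfrak o}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\JL}{\mathcal{JL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
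\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The diagonal of the Lubin--Tate tower]{The diagonal of the Lubin--Tate tower and its supercuspidal cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strauch proved by local means that the Euler--Poincar\'e characteristic of the Lubin--Tate tower realizes the Jacquet--Langlands correspondence for supercuspidal representations. He also proved, under a finiteness hypothesis later removed by Mieda, that only the middle degree contributes. We give one short proof of both results, over any non-Archimedean local field. With coefficients in the local system of a cuspidal type, the class of the diagonal can be represented with compact support close to the diagonal. Finiteness, concentration in one degree and the trace formula then follow from Poincar\'e duality and the K\"unneth formula.
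\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field with ring of integers $\fo$. Deformations of a one-dimensional formal $\fo$-module of height $n$, equipped with Drinfeld level structures, form a tower of analytic spaces $M_K$ of dimension $n-1$. Its compactly supported $\ell$-adic cohomology $H^i_c$ carries commuting actions of $G=GL_n(F)$ and of $B^\times$, where $B$ is the central division algebra of invariant $1/n$. This paper is about the following statement, which is the main theorem of \cite{St}. If $\pi$ is an irreducible supercuspidal representation of $G$, then $\Hom_G(H^i_c,\pi)$ vanishes for $i\ne n-1$, and for $i=n-1$ it is the sum of $n$ copies of the Jacquet--Langlands transfer of $\pi$.

\medskip
{\it Historical background.} The statement is part of Carayol's conjecture \cite{Ca}, which was attacked by global methods in the work of Boyer \cite{Bo} and of Harris and Taylor \cite{HT}. Faltings \cite{Fa} saw, for Drinfeld's tower, that the Jacquet--Langlands character identity is a Lefschetz formula. Strauch \cite{St} carried this out for the spaces $M_K$. He algebraizes them, proves a trace formula for pairs $(g,b)$ of regular elliptic elements by means of blow-ups and Fujiwara's specialization of local terms, and integrates over $g$ with the help of harmonic analysis. A second argument, on a second boundary, gives the vanishing for $i\neq n-1$ under a finiteness hypothesis (H).

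Both halves have since been improved. Mieda \cite{Mi1} proved the vanishing unconditionally, from an algebraization, the finiteness of local cohomology of nearby cycles, and Boyer's lemma on admissible representations of parabolic subgroups. In \cite{Mi3} he proved a Lefschetz formula for open adic spaces and formal schemes which yields Strauch's, and Shen \cite{Sh} derived the latter from Fargues' cell decomposition. Another passage from that formula to representations is given in \cite{Mi2}. For $p$-adic fields there are far-reaching generalizations by Hansen, Kaletha and Weinstein \cite{HKW} and by Hansen \cite{Ha}, which rest on the \'etale cohomology of v-stacks and the work of Fargues and Scholze.

\medskip
{\it The approach taken here.} In \cite{St}, \cite{Mi2} and \cite{Sh} a trace formula is proved for the whole cohomology, and the supercuspidal part is extracted afterwards. We reverse the order. Write $\pi$ as induced from a representation $\lambda$ of a subgroup $J$ which is compact modulo the centre. Then $\lambda$ defines a local system $L$ on $N=M_K/J$. The sheaf $L\boxtimes L^\vee$ on $N\times N$ has no local cohomology at the boundary, because a unipotent group acts trivially on that cohomology and has no invariants in $\lambda$. It follows that the class of the diagonal can be moved to a compactly supported class, inside an arbitrarily thin tube around the diagonal. From there on Lefschetz's argument for a compact manifold applies, and it gives all parts of the theorem together.

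The proof needs no algebraization, no approximation of the group action, no blow-ups, no nearby cycles, no Lefschetz--Verdier local terms and no integration on $G$. It quotes no finiteness or continuity theorem for the cohomology: finite dimension and smoothness come out of the argument. What we do quote is Drinfeld's deformation theory, the Gross--Hopkins period map, the Bushnell--Kutzko theorem with the induced character formula, regular base change, and the standard formalism of \'etale cohomology of smooth analytic spaces, including the vanishing theorem for affinoids. In exchange, the method says nothing about non-cuspidal representations. As in \cite{St}, the Weil group is not considered.

Several ideas are borrowed. The boundary in characteristic $\vpi$, its labelling by kernels of level structures, the use of induction from $J$, and the count of fixed points in \ref{count} are Strauch's. The principle that unipotent radicals act trivially along the strata is Boyer's, and the description of a neighbourhood of a stratum by a deformation ring of smaller height is familiar from \cite{Bo} and \cite{HT}. Working on spectra of complete local rings, with regular base change, follows \cite{Mi1}, and the use of cycle classes on open adic spaces follows \cite{Mi3}. For $n=2$, the sheaves attached to types were studied at the boundary by Wewers \cite{We}. What is new, as far as we know, is Proposition \ref{diagonal} and the deduction of the whole theorem from it.

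\medskip
{\it Outline of the paper.} Section 2 recalls the tower, states the theorem, introduces $(N,L)$ and determines the fixed points of a regular elliptic element of $B^\times$. Section 3 treats the boundary and the diagonal, and derives the trace formula. Section 4 concludes.

\medskip
{\bf Notation.} We fix a uniformizer $\vpi$ of $F$ and write $v$ for the normalized valuation. The residue field has $q$ elements, characteristic $p$ and algebraic closure $\FF$. The completed maximal unramified extension of $F$ is $\breve F$, its ring of integers is $\bo$, and $C$ is a completed algebraic closure of $\breve F$. Completed tensor products are over $\bo$. We put $d=n-1$, $K_0=GL_n(\fo)$ and $K_m=1+\vpi^mM_n(\fo)$ for $m\geq1$. An element of $G$ or $B^\times$ is regular elliptic if its (reduced) characteristic polynomial is separable and irreducible. Representations are over $\Qlb$, with $\ell\ne p$. Since $\bo$ contains all $\ell$-power roots of unity, we trivialize Tate twists. Analytic spaces are adic spaces, and a subset is called {\it compact} if it is closed and quasi-compact.

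\section{The deformation tower}

\subsection{Deformation rings}

\begin{para}\label{drinfeld}
Let $\XX$ be a one-dimensional formal $\fo$-module of height $n$ over $\FF$, and $B=\End_\fo(\XX)\otimes F$. A level-$m$-structure on a formal $\fo$-module $X$ over a complete local ring $T$ is a homomorphism $\phi:(\vpi^{-m}\fo/\fo)^n\to(\fm_T,+_X)$ such that, if $m\geq1$, the product $\prod_{\vpi a=0}(Z-\phi(a))$ divides $[\vpi]_X(Z)$. On complete noetherian local $\bo$-algebras with residue field $\FF$, the functor $\cM^{(j)}_{K_m}$ classifies triples $(X,\iota,\phi)$, where $\iota:\XX\to X_\FF$ is a quasi-isogeny of height $j$ and $\phi$ is a level-$m$-structure. We use the following classical facts.

(a) \cite[\S4]{Dr} The functor is represented by a regular local ring $R^{(j)}_m$ of dimension $n$, finite and flat over $R_0^{(j)}\simeq\bo[[u_1,\dots,u_d]]$. For $m\ge1$, the universal $\phi$ takes any basis to a regular system of parameters. After inverting $\vpi$ the torsion of $X$ is \'etale and $\phi$ is a trivialization, so the extension becomes \'etale and Galois with group $K_0/K_m$.

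(b) \cite[1.7, 4.1]{Dr}, \cite[\S21.9]{Hz} Over a separably closed extension of $\FF$, all one-dimensional formal $\fo$-modules of height $h$ are isomorphic, and their quasi-endomorphisms form a central division algebra of dimension $h^2$ over $F$. Over a complete noetherian local ring, reduction to the residue field is injective on endomorphisms of a module of finite height.

(c) \cite[\S12]{HG}, \cite[4.3]{Dr} The universal property allows extension of the residue field. Precisely, let $R_{h,m}$ be the ring $R^{(0)}_m$ formed with a module $\XX_h$ of height $h$. Let $T$ be a complete noetherian local $\bo$-algebra with residue field $k\supset\FF$. Then local $\bo$-homomorphisms $R_{h,m}\to T$ correspond bijectively to isomorphism classes of deformations of $\XX_h\otimes k$ to $T$ with level-$m$-structure.
\end{para}

\begin{lemma}\label{kernel}
Let $m\ge1$, and let $\fp$ be a prime of $R^{(j)}_m$ containing $\vpi$. Then $A=\phi^{-1}(\fp)$ is a free direct summand of $(\vpi^{-m}\fo/\fo)^n$. Its rank $h$ is the height of $X$ modulo $\fp$. We have $h\geq1$, and $h=n$ only if $\fp$ is maximal.
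\end{lemma}

\begin{proof}
We claim that for $1\le k\le m$
\begin{equation}\label{factor}
[\vpi^k]_X(Z)=(\text{unit})\cdot\prod_{\vpi^ka=0}(Z-\phi(a)).
\end{equation}
For $k=1$ this follows from the definition by comparing Weierstrass degrees. The linear terms then show that $\phi$ is injective, because $\vpi\neq0$ in $R^{(j)}_m$. So the $\phi(a)$ in \eqref{factor} are $q^{nk}$ distinct roots, in a domain, of a series of Weierstrass degree $q^{nk}$. This proves the claim.

Modulo $\fp$, the series $[\vpi^k]_X$ therefore vanishes to order $\#A[\vpi^k]$ at $0$. This order is $q^{hk}$, where $h\geq 1$ is the height. Hence $A$ is free of rank $h$ over $\fo/\vpi^m$, and so is a direct summand. If $h=n$, then $\fp$ contains a system of parameters.
\end{proof}

\subsection{Group actions and generic fibres}

\begin{para}\label{actions}
For an open subgroup $K\subset K_0$ and $K_m\subset K$, let $R_K^{(j)}$ be the ring of $K$-invariants in $R^{(j)}_m$. It is local and finite over $R^{(j)}_0$, and \'etale over it after inverting $\vpi$. Put $\cM_K=\coprod_j\Spf R^{(j)}_K$, and let $M_K=\coprod_jM^{(j)}_K$ be the generic fibre, base changed to $C$.

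Both groups act on the right. An element $b\in B^\times$ replaces $\iota$ by $\iota b$. An element $g\in G$ with $g\fo^n\supset\fo^n$ replaces $X$ by $X/\phi(g\fo^n/\fo^n)$, $\iota$ by its composite with the quotient map, and $\phi$ by $\phi g$, at the cost of lowering the level \cite[4.4]{Dr}. The element $\vpi\in G$ acts as $\vpi^{-1}\in B^\times$. This gives morphisms $g:\cM_K\to\cM_{g^{-1}Kg}$ whenever both sides are defined. They commute with $B^\times$, and $(g,b)$ shifts $j$ by $v(\Nrd b)-v(\det g)$.

A point of $M_K$ algebraic over $\breve F$ is a triple $(X,\iota,\alpha K)$ up to quasi-isogeny, where $\alpha:F^n\to V(X)$ is a basis of the rational Tate module. In these terms $(X,\iota,\alpha)\cdot(g,b)=(X,\iota b,\alpha g)$.
\end{para}

\subsection{Cohomology and the main theorem}

\begin{para}
Put
$$H^i_c(M_K)=\bigoplus_j\Big(\varprojlim_rH^i_c(M^{(j)}_K,\ZZ/\ell^r)\Big)\otimes_{\ZZ_\ell}\Qlb,\qquad H^i_c=\varinjlim_KH^i_c(M_K).$$
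The group $G\times B^\times$ acts on $H_c^i$ by pull-back, and $b\in B^\times$ acts on $\Hom_G(H^i_c,\pi)$ by composition with $b^{-1}$. For $b$ regular elliptic, $g_b$ denotes an element of $G$ with the same characteristic polynomial. The transfer $\JL(\pi)$ of a supercuspidal $\pi$ is the irreducible smooth representation of $B^\times$ with $\chi_{\JL(\pi)}(b)=(-1)^{n-1}\chi_\pi(g_b)$ for all such $b$, cf.\ \cite{DKV}, \cite{Ba}.
\end{para}

\begin{thm}\label{main}
Let $F$ be of any characteristic, and let $\pi$ be an irreducible supercuspidal representation of $G$.

(i) Each $\Hom_G(H^i_c,\pi)$ is a finite-dimensional smooth representation of $B^\times$.

(ii) $\sum_i(-1)^{i+n-1}\Hom_G(H^i_c,\pi)=n\cdot\JL(\pi)$ in the Grothendieck group.

(iii) $\Hom_G(H^i_c,\pi)=0$ for $i\ne n-1$, and $\Hom_G(H^{n-1}_c,\pi)\simeq\JL(\pi)^{\oplus n}$.
\end{thm}

Let $\chi$ be an unramified character of $F^\times$. Scaling the $j$-th summands by suitable powers of $\chi(\vpi)$ identifies $H^i_c$ with its twist by $\chi(\det g)\chi(\Nrd b)^{-1}$. So replacing $\pi$ by $\pi\otimes(\chi\circ\det)$ twists both $\Hom_G(H^i_c,\pi)$ and $\JL(\pi)$ by $\chi\circ\Nrd$. {\it We assume from now on that $\vpi$ acts trivially on $\pi$.}

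\subsection{The local system of a cuspidal type}

\begin{para}\label{type}
By \cite[8.4.1]{BK} and \cite[Thm.~1]{Bu} we have $\pi=c\text{-}\Ind_J^G\lambda=\Ind^G_J\lambda$. Here $J$ is an open subgroup which contains the centre and is compact modulo the centre, and $\lambda$ is smooth, irreducible and finite-dimensional. For regular elliptic $g$ one has the finite sum \cite[A.14]{BH}
\begin{equation}\label{frobenius}
\chi_\pi(g)=\sum_{x\in G/J,\ x^{-1}gx\in J}\chi_\lambda(x^{-1}gx).
\end{equation}
The group $J^0=J\cap\ker(v\circ\det)$ is compact, and after conjugation we may assume $J^0\subset K_0$. Put $K=J^0\cap\ker\lambda$, and fix $m\geq1$ with $K_m\subset K$. Then $\lambda$ factors through the finite group $\bar J=J/\vpi^\ZZ K$. Choose a finite extension $E$ of $\mathbb Q_\ell$ and a $\bar J$-stable $\cO_E$-lattice $Q$ in an $E$-form of $\lambda^\vee$.

For a free direct summand $A\subset(\vpi^{-m}\fo/\fo)^n$, let $U_A\subset K_0$ be the pro-$p$ group of elements which act trivially on $A$ and on the quotient by $A$.
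\end{para}

\begin{lemma}\label{cusp}
If $0<\operatorname{rank}A<n$, then averaging over $U_A\cap J^0$ annihilates $Q$ and $Q^\vee$.
\end{lemma}

\begin{proof}
Lift $A$ to a summand of $\fo^n$, and let $U$ be the unipotent radical of the stabilizer of its $F$-span. Then $U\cap J\subset U_A\cap J^0$. The representation $c\text{-}\Ind_{U\cap J}^U\lambda$ is a direct summand of $\pi|_U$. So its space of coinvariants, which is $\lambda_{U\cap J}$, is a summand of the Jacquet module $\pi_U=0$. Hence $U_A\cap J^0$ has no invariants in $\lambda$ or in $\lambda^\vee$. The averaging operator is defined over $\cO_E$ because $\ell\ne p$.
\end{proof}

\begin{para}\label{sheaf}
Write $\cM_K/\vpi^\ZZ=\Spf R'$, with $R'=\prod_{j=0}^{n-1}R^{(j)}_K$. The group $\bar J$ acts on $R'$, and the stabilizer of each factor is $J^0/K$. Therefore
$$R:=(R')^{\bar J}$$
is a finite product of rings $R^{(j)}_{J^0}$, and $R'[1/\vpi]$ is \'etale and Galois over $R[1/\vpi]$ with group $\bar J$. Let $\fm$ be the radical of $R$, and let $N=M_K/J$ be the generic fibre of $\Spf R$ over $C$.

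For an ideal $\mathfrak a$ and a point $z$, we write $|\mathfrak a|_z$ for the maximum of $|f|_z$ over a finite set of generators of $\mathfrak a$. The space $N$ is smooth and partially proper of dimension $d$. It is the increasing union of the affinoids $N_t=\{|\fm|^t\le|\vpi|\}$.

Put $\Lambda_r=\cO_E/\ell^r$. The $\bar J$-covering and the module $Q/\ell^r$ define a local system $L_r$ of free $\Lambda_r$-modules on $\Spec R[1/\vpi]$, hence on $N$. Its stalk at a geometric point consists of the functions $s$ from the fibre of the covering to $Q/\ell^r$ with $s(zg^{-1})=g\,s(z)$. The group $B^\times/\vpi^\ZZ$ acts on $R$ and on $(N,L_r)$.
\end{para}

\begin{lemma}\label{translate}
As a representation of $B^\times$, the space $\Hom_G(H^i_c,\pi)$ is the linear dual of $\big(\varprojlim_rH^i_c(N,L_r)\big)\otimes_{\cO_E}\Qlb$.
\end{lemma}

\begin{proof}
For a finite \'etale Galois covering, pull-back and trace are maps between the cohomology of the base and the invariants in the cohomology of the covering. Both composites are multiplication by the degree. So these maps become isomorphisms after passing to the limit over $r$ and inverting $\ell$. This shows that $(H^i_c)^K=H^i_c(M_K)$, and that the space in the statement is $\Hom_{\bar J}(\lambda,H^i_c(M_K/\vpi^\ZZ))$. Its dual is
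$$\Hom_{\bar J}(H^i_c(M_K/\vpi^\ZZ),\lambda)=\Hom_J(H^i_c,\lambda)=\Hom_G(H^i_c,\pi).$$
The first equality holds because $H^i_c(M_K/\vpi^\ZZ)$ is the space of $\vpi^\ZZ K$-coinvariants of $H^i_c$. The second is Frobenius reciprocity.
\end{proof}

\subsection{Periods and fixed points}

\begin{para}
By \cite[\S23]{HG} there is a surjective \'etale $B^\times$-equivariant map $M_{K_0}\to\PP^{d}$, where $B^\times$ acts on $\PP^d$ through a splitting $B\otimes\breve F\simeq M_n(\breve F)$. Two points $(X,\iota)$ and $(X',\iota')$ have the same image if and only if $\iota'\iota^{-1}$ lifts to a quasi-isogeny. The induced map on $M_K$ is thus $J$-invariant, and descends to an \'etale map $N\to\PP^d$.
\end{para}

\begin{prop}\label{count}
A regular elliptic $b\in B^\times$ has finitely many fixed points on $N$. They are all simple, and
$$\sum_{yb=y}\tr(b\mid (L_r)_y)=n\,\chi_\pi(g_b^{-1})\quad\text{in }\Lambda_r.$$
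\end{prop}

\begin{proof}
Since $b$ has $n$ distinct eigenvalues, it has exactly $n$ fixed points on $\PP^d$, all simple. So its fixed points on $N$ are simple, and lie above these $n$ points. Choose $(X,\iota,\alpha)$ above one of them. The points of $M_K$ in the same fibre are the $z_x=(X,\iota,\alpha x)$ with $x\in G/K$, and the fibre in $N$ is $G/J$.

As $(X,\iota b)$ has the same period as $(X,\iota)$, there is a quasi-isogeny $\beta$ of $X$ with $\beta_\FF\,\iota=\iota b$. By \ref{drinfeld}(b) we have $F[\beta]\simeq F[b]$, so we may take $g_b=\alpha^{-1}V(\beta)\alpha$. The quasi-isogeny $\beta^{-1}$ identifies $z_xb$ with $z_{g_b^{-1}x}$. Hence $xJ$ is fixed if and only if $g=x^{-1}g_bx$ lies in $J$. In that case $z_xb=z_xg^{-1}$, so $b$ acts on the stalk as $g$ acts on $Q/\ell^r$, with trace $\chi_\lambda(g^{-1})$. By \eqref{frobenius}, each of the $n$ fibres contributes $\chi_\pi(g_b^{-1})$.
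\end{proof}

\begin{lemma}\label{isolated}
Let $b$ be regular elliptic, and let $I_b\subset R$ be the ideal generated by all $b^\sharp(f)-f$. Then $\fm^k\subset I_b+\vpi R$ for some $k\geq1$.
\end{lemma}

\begin{proof}
We must show that a prime containing $I_b$ and $\vpi$ is maximal. Lift it to a prime $\fp$ of some $R^{(j)}_{m'}$, with $m'$ large. Let $z=(X,\iota,\phi)$ be the tautological point over the domain $D=R^{(j)}_{m'}/\fp$. The two maps $R'\to D$ defined by $z$ and $zb$ agree on $R=(R')^{\bar J}$, so they differ by an element of $\bar J$ \cite[V, \S2.2]{Bou}. Thus $zb$ and $zg$ have the same image in $\cM_{K_0}(D)$ for some $g\in J$.

By the definition of the action of $g$, this means that $b$ lifts to a quasi-isogeny of $X$ over $D$. So the field $F[b]$, of degree $n$, acts on $X$ by quasi-endomorphisms, also over a separable closure of $\operatorname{Frac}D$. Let $h$ be the height of $X$ over that field. By \ref{drinfeld}(b), $F[b]$ embeds in a central division algebra of dimension $h^2$. Hence $h\ge n$, and $\fp$ is maximal by Lemma \ref{kernel}.
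\end{proof}

\section{The boundary in characteristic $\vpi$}

In this section $r$ is fixed, and we write $\Lambda=\Lambda_r$ and $L=L_r$.

\subsection{Vanishing along the special fibre}

\begin{para}\label{rbc}
We need two general facts about regular homomorphisms.

(a) A flat local homomorphism of complete noetherian local rings with geometrically regular closed fibre is regular \cite{An}.

(b) A regular local homomorphism $T_0\to T$ of strictly henselian noetherian local $\bo$-algebras induces isomorphisms $H^i(T_0[1/\vpi],\Lambda)\simeq H^i(T[1/\vpi],\Lambda)$. This is regular base change \cite[7.1.6]{Fu}. It follows from smooth base change, since by Popescu's theorem $T$ is a filtered colimit of smooth $T_0$-algebras.

In particular, the groups in (b) do not change when an excellent strictly henselian ring is completed.
\end{para}

\begin{prop}\label{unipotent}
Put $\widetilde R=R^{(j)}_m$ and $S=R^{(j')}_m$. Let $\fq\ni\vpi$ be a prime of $\widetilde R\hot S$, let $\fp=\fq\cap\widetilde R$ and $A=\phi^{-1}(\fp)$. Then $U_A$, acting through $\widetilde R$, fixes $\fq$ and acts trivially on its residue field. It acts trivially on $H^*(T[1/\vpi],\Lambda)$, where $T$ is the completed strict henselization of $\widetilde R\hot S$ at $\fq$.
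\end{prop}

\begin{proof}
Choose a basis $a_1,\dots,a_n$ of $(\vpi^{-m}\fo/\fo)^n$ such that $a_1,\dots,a_h$ is a basis of $A$, and put $x_i=\phi(a_i)$. For $\sigma\in U_A$ we have $\sigma^\sharp(x_i)=x_i+_X\phi(a)$ for some $a\in A$. So $U_A$ acts trivially on $\widetilde R/\fp$, hence on $(\widetilde R\hot S)/\fq$. It therefore acts on $T$, and trivially on the residue field $k$ of $T$. By \ref{rbc}(b) it suffices to construct a $U_A$-invariant regular local homomorphism $T_0\to T$, with $T_0$ strictly henselian and noetherian.

Regard the power series which define $X$ as a formal $\fo$-module $X_T$ over $T$. Its reduction to $k$ has height $h$; fix an isomorphism of this reduction with $\XX_h\otimes k$. The map $\phi|_A$ takes values in $\fm_T$. It is a homomorphism for $X_T$, because the relevant series already converge $\fp$-adically. By \eqref{factor} it is a level-$m$-structure on $X_T$. So \ref{drinfeld}(c) gives a local homomorphism $R_{h,m}\to T$. This homomorphism is $U_A$-invariant, because $U_A$ fixes the coefficients of $X$, the field $k$ and the elements of $\phi(A)$. It sends the parameters $t_1,\dots,t_h$ of $R_{h,m}$ given by the level structure to unit multiples of $x_1,\dots,x_h$.

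Let $S'$ be the completed strict henselization of $S$ at $\fq\cap S$. The natural map $S'\to T$ is $U_A$-invariant as well. We obtain an invariant local homomorphism
$$T_0=R_{h,m}\hot S'\longrightarrow T.$$
The ring $T_0$ is a quotient of $S'[[t_1,\dots,t_h]]$, so it is complete, noetherian and strictly henselian.

Since $S'$ and $S$ are flat over $\bo$, the ring $T_0$ is flat over $R_{h,m}$ and $T$ is flat over $\widetilde R$. Hence $t=(t_1,\dots,t_h)$ is a regular sequence both in $T_0$ and in $T$. We have $R_{h,m}/(t)=\FF$. By \eqref{factor}, $\vpi\in(x_1,\dots,x_h)$, so $\widetilde R/(x_1,\dots,x_h)=\FF[[x_{h+1},\dots,x_n]]$. Thus $T_0/(t)\to T/(t)$ is the map induced on completed strict henselizations by
$$S/\vpi\longrightarrow(S/\vpi)[[x_{h+1},\dots,x_n]].$$
The latter map is regular, because $S/\vpi$ is excellent. So $T_0/(t)\to T/(t)$ is flat with geometrically regular closed fibre. By the local criterion of flatness the same holds for $T_0\to T$, and \ref{rbc}(a) finishes the proof.
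\end{proof}

Let $Y$ be the complement of the closed points in $\Spec(R\hot R)$. Let $\jmath:Y_\eta\to Y$ be the open subscheme where $\vpi\ne0$, and let $\cL=L\boxtimes L^\vee$ on $Y_\eta$.

\begin{cor}\label{clean}
$R\jmath_*\cL=\jmath_!\cL$.
\end{cor}

\begin{proof}
Let $y$ be a geometric point of $Y$ with $\vpi(y)=0$. It lies on some component $\Spec(R^{(j)}_{J^0}\hot R^{(j')}_{J^0})$, which has the finite covering $\Spec(\widetilde R\hot S)$. Where $\vpi\neq0$, this covering is \'etale and Galois with group $(J^0/K_m)^2$, and it trivializes $\cL$. One of the two projections of $y$ is not a closed point. As Lemma \ref{cusp} is symmetric in $Q$ and $Q^\vee$, we may assume that it is the first.

The stalk of $R\jmath_*\cL$ at $y$ is computed by a Hochschild--Serre spectral sequence. By Shapiro's lemma its initial terms are sums of groups
$$H^a\big(\Gamma,\ H^i(T[1/\vpi],\Lambda)\otimes Q\otimes Q^\vee\big).$$
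Here $T$ is the completed strict henselization of $\widetilde R\hot S$ at a lift of $y$, and $\Gamma\subset(J^0/K_m)^2$ is the stabilizer of that lift. The associated summand $A$ has rank strictly between $0$ and $n$, by Lemma \ref{kernel}. The $p$-group $U=((U_A\cap J^0)/K_m)\times1$ lies in $\Gamma$ by Proposition \ref{unipotent}. It is normal in $\Gamma$, because the first projection of $\Gamma$ stabilizes $A$. By Proposition \ref{unipotent} and Lemma \ref{cusp}, averaging over $U$ annihilates the coefficient module. So all these groups vanish.
\end{proof}

\subsection{Consequences for the class of the diagonal}

\begin{para}\label{formalism}
We recall the formalism for $N$ and $N\times N$, with finite locally constant coefficients. References for (a) and (b) are \cite[Ch.~5, Ch.~7, \S8.3]{Hu} and \cite[\S7]{Be1}.

(a) $H^i_c$ is the colimit of the groups $H^i_Z$ over compact subsets $Z$. The complex $R\Gamma_c$ satisfies the projection formula and the K\"unneth formula.

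(b) There are trace maps $\int$, compatible with products. They identify $H^{2d-i}(N,L^\vee)$ with $\Hom_\Lambda(H^i_c(N,L),\Lambda)$. As $\Lambda$ is self-injective, a class in $H^i_c(N,L)$ is determined by its pairings.

(c) A smooth closed subspace $Z$ of codimension $c$ has a class in $H^{2c}_Z$, and $\int\mathrm{cl}(Z)\cup\gamma=\int_Z\gamma$. The class is compatible with \'etale pull-back and with analytification \cite[\S2.1]{Mi3}. So, as for a linear subspace of affine space, it is locally the cup product of the Kummer classes of $c$ equations of $Z$.

(d) $H^i_c(N,-)$ vanishes for $i<d$, and dually $H^i(N,-)$ vanishes for $i>d$. This follows by duality and passage to the colimit from the vanishing of $H^i(N_t,-)$ for $i>d$, cf.\ \cite[\S6]{Be2}, \cite[7.3]{BM}.
\end{para}

\begin{para}
Let $\Delta\subset N\times N$ be the diagonal. Multiplying its class by the identity section of $L\otimes L^\vee$ gives
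$$[\Delta]\in H^{2d}_\Delta(N\times N,L\boxtimes L^\vee).$$
Let $I$ be the kernel of $R\hot R\to R$, and let $\fn$ be the radical of $R\hot R$. For $k\ge1$, define the tube
$$W_k=\{z\in N\times N:\ |I|_z<|\fn|_z^k\}.$$
It is a closed subset containing $\Delta$.
\end{para}

\begin{prop}\label{diagonal}
For every $k\geq1$ there are a compact subset $Z\subset W_k$ and a class $\delta\in H^{2d}_Z(N\times N,L\boxtimes L^\vee)$ which has the same image as $[\Delta]$ in $H^{2d}_{W_k}(N\times N,L\boxtimes L^\vee)$.
\end{prop}

\begin{proof}
First, $[\Delta]$ is algebraic. Each factor of $R[1/\vpi]$ is finite \'etale over $\bo[[u_1,\dots,u_d]][1/\vpi]$. So $V(I)\cap Y_\eta$ is open and closed in the zero locus of the $d$ functions $u_i\otimes1-1\otimes u_i$ on $Y_\eta$. Take the cup product of their Kummer classes, take its component along $V(I)$, and multiply by the identity section. By Corollary \ref{clean} this gives a class
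$$\theta\in H^{2d}_{V(I)}(Y_\eta,\cL)=H^{2d}_{V(I)}(Y,R\jmath_*\cL)=H^{2d}_{V(I)}(Y,\jmath_!\cL).$$
By \ref{formalism}(c), the pull-back of $\theta$ to $N\times N$ is $[\Delta]$.

Let $\overline Y$ be the adic space of analytic points of $\Spa(R\hot R,R\hot R)$, that is, of the points with $|\fn|\ne0$. The map $N\times N\to Y$ factors through $\overline Y$, and so does the corresponding morphism of \'etale sites. Let $\cG$ be the pull-back of $\jmath_!\cL$ to $\overline Y$. It vanishes on the boundary $\partial=\{\vpi=0\}$. In $\overline Y$ put
$$\overline W=\{|I|<|\fn|^k\},\qquad V_t=\{|\vpi|\le|\fn|^t\}.$$
Both $\overline Y-\overline W$ and $V_t$ are finite unions of rational subsets, so they are quasi-compact and open. The $V_t$ decrease, and their intersection is $\partial$ because the valuations are continuous. Cohomology commutes with such intersections \cite[\S2.4]{Hu}. Hence
$$\varinjlim_tH^*(V_t,\cG)=H^*(\partial,\cG)=0,\qquad\varinjlim_tH^*(V_t-\overline W,\cG)=H^*(\partial-\overline W,\cG)=0,$$
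and therefore $\varinjlim_tH^*_{\overline W\cap V_t}(V_t,\cG)=0$.

Now $\theta$ defines a class in the middle term of the exact sequence
$$H^{2d}_{\overline W-V_t}(\overline Y,\cG)\longrightarrow H^{2d}_{\overline W}(\overline Y,\cG)\longrightarrow H^{2d}_{\overline W\cap V_t}(V_t,\cG).$$
For large $t$ its image on the right is zero, so it comes from the left. Pull back such a lift to $N\times N$. Its support, the preimage of $\overline W-V_t$, is a closed subset of $W_k$ contained in the affinoid $N_t\times N_t$. It is therefore compact.
\end{proof}

\subsection{The trace of a regular elliptic element}

\begin{thm}\label{lefschetz}
(i) $H^i_c(N,L)=0$ for $i\ne d$, and $P=H^d_c(N,L)$ is a free $\Lambda$-module of finite rank.

(ii) If $b\in B^\times$ is regular elliptic, then
$$(-1)^d\tr(b\mid P)=\sum_{yb=y}\tr(b\mid L_y).$$
\end{thm}

\begin{proof}
(i) Let $k\geq1$ be arbitrary and take $\delta$ as in Proposition \ref{diagonal}. Let $p_1,p_2$ be the projections of $N\times N$. At a point of $W_k$ we have
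$$|p_1^*f-p_2^*f|<|\fn|=\max(|p_1^*\fm|,|p_2^*\fm|)\quad\text{for all }f\in\fm,$$
and so $|p_1^*\fm|=|p_2^*\fm|$. It follows that $W_k\cap(N\times Z')$ is compact for every compact $Z'\subset N$.

Let $\alpha\in H^i_c(N,L)$ be represented with support in $Z'$, and let $\beta\in H^{2d-i}(N,L^\vee)$. The cup products of $[\Delta]$ and of $\delta$ with $p_1^*\beta\cup p_2^*\alpha$ agree in the cohomology with support in $W_k\cap(N\times Z')$. So they agree in $H^{4d}_c(N\times N,\Lambda)$, and we get
\begin{equation}\label{reproduce}
\int_N\beta\cup\alpha=\int_{N\times N}\delta\cup p_1^*\beta\cup p_2^*\alpha.
\end{equation}
Since $\delta$ has compact support, the right side depends only on the image of $\alpha$ in $H^i(N,L)$. By duality, $H^i_c(N,L)\to H^i(N,L)$ is therefore injective. By \ref{formalism}(d), $H^i_c(N,L)$ vanishes for $i\ne d$. Exchanging the two factors gives the same for $L^\vee$.

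Let $\kappa$ be the residue field of $\Lambda$. The projection formula and \ref{formalism}(d) give $\operatorname{Tor}_1^\Lambda(P,\kappa)=H^{d-1}_c(N,L\otimes\kappa)=0$. As $\Lambda$ is local and artinian, $P$ is free.

By the K\"unneth formula, the image of $\delta$ in $H^{2d}_c(N\times N,L\boxtimes L^\vee)$ is a finite sum $\sum_\nu p_1^*\alpha_\nu\cup p_2^*\beta_\nu$, with $\alpha_\nu\in P$ and $\beta_\nu\in H^d_c(N,L^\vee)$. For $i=d$, equation \eqref{reproduce} becomes
$$\int\beta\cup\alpha=\sum_\nu\Big(\int\beta\cup\alpha_\nu\Big)\Big(\int\beta_\nu\cup\alpha\Big).$$
This holds for all $\beta$, so
\begin{equation}\label{basis}
\alpha=\sum_\nu\Big(\int\beta_\nu\cup\alpha\Big)\,\alpha_\nu\quad\text{for all }\alpha\in P.
\end{equation}
In particular $P$ is finitely generated.

(ii) Now choose $k$ as in Lemma \ref{isolated}. Let $\gamma=(b,1):N\to N\times N$, a closed immersion. We contract coefficients by $\gamma^*(L\boxtimes L^\vee)\simeq L\otimes L^\vee\to\Lambda$. From \eqref{basis} we get
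$$\tr(b\mid P)=\sum_\nu\int\beta_\nu\cup b^*\alpha_\nu=(-1)^d\int_N\gamma^*\delta.$$
On $\gamma^{-1}(W_k)$ we have $|I_b|<|\fm|^k$, while Lemma \ref{isolated} gives $|\fm|^k\le\max(|I_b|,|\vpi|)$. So the closed set $\gamma^{-1}(W_k)$ lies in $N_k$, and is compact. Hence $\gamma^*\delta=\gamma^*[\Delta]$ in $H^{2d}_c(N,\Lambda)$.

The class $\gamma^*[\Delta]$ is supported on the fixed points of $b$. Each fixed point $y$ is simple, so $d$ local equations of $\Delta$ pull back to local coordinates at $y$. By \ref{formalism}(c), the component of $\gamma^*[\Delta]$ at $y$ is $\tr(b\mid L_y)$ times the class of $y$. The class of a point has integral $1$, and the formula follows.
\end{proof}

\section{The Jacquet--Langlands correspondence in the middle degree}

\subsection{The character}

\begin{para}\label{character}
Put $P_r=H^d_c(N,L_r)$. By Theorem \ref{lefschetz}(i) and the projection formula, $P_{r+1}\otimes\Lambda_r=P_r$. So $P_\infty=\varprojlim_rP_r$ is a free $\cO_E$-module of finite rank, and $P_\infty/\ell^r=P_r$. By Lemma \ref{translate}, $\Hom_G(H^i_c,\pi)$ vanishes for $i\ne d$, and
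$$\rho:=\Hom_G(H^d_c,\pi)$$
is the dual of $P_\infty\otimes\Qlb$. In particular $\rho$ is finite-dimensional.

Let $b$ be regular elliptic. Apply Theorem \ref{lefschetz}(ii) and Proposition \ref{count} to $b^{-1}$, for all $r$. We obtain
\begin{equation}\label{identity}
\tr(b\mid\rho)=\tr(b^{-1}\mid P_\infty)=(-1)^{n-1}n\,\chi_\pi(g_b)=n\,\chi_{\JL(\pi)}(b).
\end{equation}
\end{para}

\subsection{Smoothness and end of the proof}

\begin{para}
We first show that $B^\times$ acts on $P_\infty$ through a finite quotient, with no claim of continuity. The group of principal units of $B$ is pro-$p$ and has finite index in $B^\times/\vpi^\ZZ$. Each of its elements is an $\ell$-th power in it, so its image in the finite group $GL(P_r)$ has order prime to $\ell$. The kernel of $GL(P_r)\to GL(P_1)$ is an $\ell$-group. So a principal unit which acts trivially on $P_1$ acts trivially on every $P_r$. This proves the claim.

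Hence there is a normal subgroup $B_1\subset B^\times$ of finite index which acts trivially on both $\rho$ and $\JL(\pi)$. The elements of $B^\times$ which are not regular elliptic are the zeros of the discriminant, and form a closed nowhere dense set. Finitely many translates of such a set cannot cover $B^\times$. So every coset of $B_1$ contains a regular elliptic element.

By \eqref{identity}, the representations $\rho$ and $\JL(\pi)^{\oplus n}$ of the finite group $B^\times/B_1$ therefore have the same character. They are isomorphic, and in particular $\rho$ is smooth. Together with \ref{character}, this proves parts (i) and (iii) of Theorem \ref{main}, and part (ii) follows from (iii). \hfill$\Box$
\end{para}

\begin{thebibliography}{HKW}
\bibitem[An]{An} M. Andr\'e, Localisation de la lissit\'e formelle, Manuscripta Math. 13 (1974).
\bibitem[Ba]{Ba} A. I. Badulescu, Correspondance de Jacquet--Langlands pour les corps locaux de caract\'eristique non nulle, Ann. Sci. \'ENS 35 (2002).
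\bibitem[Be1]{Be1} V. G. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, Publ. Math. IH\'ES 78 (1993).
\bibitem[Be2]{Be2} V. G. Berkovich, Vanishing cycles for formal schemes II, Invent. Math. 125 (1996).
\bibitem[BM]{BM} B. Bhatt, A. Mathew, The arc-topology, Duke Math. J. 170 (2021).
\bibitem[Bou]{Bou} N. Bourbaki, Alg\`ebre commutative.
\bibitem[Bo]{Bo} P. Boyer, Mauvaise r\'eduction des vari\'et\'es de Drinfeld et correspondance de Langlands locale, Invent. Math. 138 (1999).
\bibitem[Bu]{Bu} C. J. Bushnell, Induced representations of locally profinite groups, J. Algebra 134 (1990).
\bibitem[BH]{BH} C. J. Bushnell, G. Henniart, Local tame lifting for $GL(N)$ I: simple characters, Publ. Math. IH\'ES 83 (1996).
\bibitem[BK]{BK} C. J. Bushnell, P. C. Kutzko, The admissible dual of $GL(N)$ via compact open subgroups, Ann. of Math. Studies 129, 1993.
\bibitem[Ca]{Ca} H. Carayol, Non-abelian Lubin--Tate theory, in: Automorphic forms, Shimura varieties, and $L$-functions II, Academic Press, 1990.
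\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des alg\`ebres centrales simples $p$-adiques, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[Dr]{Dr} V. G. Drinfeld, Elliptic modules, Math. USSR Sbornik 23 (1974).
\bibitem[Fa]{Fa} G. Faltings, The trace formula and Drinfeld's upper halfplane, Duke Math. J. 76 (1994).
\bibitem[Fu]{Fu} K. Fujiwara, Theory of tubular neighborhood in \'etale topology, Duke Math. J. 80 (1995).
\bibitem[Ha]{Ha} D. Hansen, On the supercuspidal cohomology of basic local Shimura varieties.
\bibitem[HKW]{HKW} D. Hansen, T. Kaletha, J. Weinstein, On the Kottwitz conjecture for local shtuka spaces, Forum Math. Pi 10 (2022).
\bibitem[HT]{HT} M. Harris, R. Taylor, The geometry and cohomology of some simple Shimura varieties, Ann. of Math. Studies 151, 2001.
\bibitem[Hz]{Hz} M. Hazewinkel, Formal groups and applications, Academic Press, 1978.
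\bibitem[HG]{HG} M. J. Hopkins, B. H. Gross, Equivariant vector bundles on the Lubin--Tate moduli space, Contemp. Math. 158 (1994).
\bibitem[Hu]{Hu} R. Huber, \'Etale cohomology of rigid analytic varieties and adic spaces, Vieweg, 1996.
\bibitem[Mi1]{Mi1} Y. Mieda, Non-cuspidality outside the middle degree of $\ell$-adic cohomology of the Lubin--Tate tower, Adv. Math. 225 (2010); arXiv:0806.0697.
\bibitem[Mi2]{Mi2} Y. Mieda, Lefschetz trace formula and $\ell$-adic cohomology of Lubin--Tate tower, Math. Res. Lett. 19 (2012); arXiv:1106.0076.
\bibitem[Mi3]{Mi3} Y. Mieda, Lefschetz trace formula for open adic spaces, J. reine angew. Math. 694 (2014); arXiv:1011.1720.
\bibitem[Sh]{Sh} X. Shen, On the Lefschetz trace formula for Lubin--Tate spaces, arXiv:1203.2539.
\bibitem[St]{St} M. Strauch, Deformation spaces of one-dimensional formal modules and their cohomology, Adv. Math. 217 (2008); arXiv:math/0611109.
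\bibitem[We]{We} S. Wewers, Swan conductors on the boundary of Lubin--Tate spaces, arXiv:math/0511434.
\end{thebibliography}

\end{document}
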